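\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
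\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\title[Invariant hyperfunctions and complex powers]{Complex powers on prehomogeneous vector spaces and a conjecture of Muro}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muro conjectured that on a real irreducible regular prehomogeneous vector space, every relatively invariant hyperfunction comes from the complex powers of the basic relative invariant. In this paper, we show that this is false, even when there are finitely many orbits. We compute the dimension of the space of relatively invariant hyperfunctions for $\SO(p,q)\times\GL_n$ acting on $(p+q)\times n$ matrices, for all $n<p+q$ and all exponents. The conjecture holds for this space exactly when $n\le\max\{p,q\}$. The first failure occurs in dimension $12$, and the excess can be arbitrarily large. Our main tool is an upper bound, independent of the exponent, by the dimension of a graded algebra defined by quadrics. We also decide the conjecture for the symplectic and quaternionic series, and show that after two castling transforms the space of relatively invariant hyperfunctions becomes infinite-dimensional.
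\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional real vector space and let $\bG\subseteq\GL(V_\C)$ be a connected algebraic group defined over $\R$. We assume that $(\bG,V_\C)$ is an \emph{irreducible regular prehomogeneous vector space} \cite{SK77}: the representation is irreducible, and it has a dense orbit with reductive stabilizers. The complement of this orbit is the zero set of an irreducible homogeneous polynomial $P$, which we take with real coefficients. Let $G$ be the identity component of $\bG(\R)$. It contains the positive scalars, and $P(gx)=\chi(g)P(x)$ for a character $\chi\colon G\to\R_{>0}$. For $s\in\C$, set
\[ \cI_s=\{\text{hyperfunctions $T$ on $V$}\mid T(gx)=\chi(g)^sT(x)\text{ for all }g\in G\}. \]

The classical source of such hyperfunctions is analytic continuation. Let $V_1,\dots,V_l$ be the connected components of $\{P\neq0\}\subseteq V$, and let $|P|_i^z$ be equal to $|P|^z$ on $V_i$ and to $0$ elsewhere. It extends from $\operatorname{Re}z>0$ to a meromorphic family of tempered distributions \cite{Ber72}. Let $\cL_s$ be the space of those elements of $\cI_s$ that are finite linear combinations of Laurent coefficients of the $|P|^z_i$, taken at any points and of any orders. One always has $\dim\cL_s=l$ (Proposition \ref{prop:laurent}). The following conjecture is recorded in \cite{Mur90}.

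\begin{conj}[Muro]\label{conj}
For every $s\in\C$ we have $\cI_s=\cL_s$. Equivalently, $\dim\cI_s=l$.
\end{conj}

For determinants of square matrices and of Hermitian matrices, the problem was studied by Ra\"is \cite{Rai72} and Ricci--Stein \cite{RS86}. Using microlocal analysis, Muro proved the conjecture for all spaces of commutative parabolic type \cite{Mur90}; see \cite{Mur87,Mur88} for related results. For $\SO(p,q)\times\GL_n$ he studied the orders of the poles and the supports of the Laurent coefficients, and obtained a basis of the singular invariant hyperfunctions in some cases \cite{Mur99}.

In this paper, we disprove the conjecture. First, we determine $\dim\cI_s$ for the whole series $\SO(p,q)\times\GL_n$, which tells us exactly which of its members are counterexamples (Theorem \ref{thm:orth} and Corollary \ref{cor:iff}). The computation rests on a general upper bound for $\dim\cI_s$ (Theorem \ref{thm:bound}). Next, we decide the conjecture for the other classical series (Theorem \ref{thm:other}). Finally, we produce examples in which $\cI_s$ is infinite-dimensional (Theorem \ref{thm:castling}).

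\subsection{The orthogonal series}\label{sec:introorth}
Let $m=p+q\geq3$ and $1\le n<m$, and put $J=\operatorname{diag}(I_p,-I_q)$. Take $V=M_{m,n}(\R)$, and let $G$ consist of the maps $X\mapsto hXg$ with $h\in\SO_0(p,q)$ and $g\in\GL_n^+(\R)$. This is an irreducible regular prehomogeneous vector space, with
\[ P(X)=\det(X^tJX),\qquad \chi=\det(g)^2. \]
By Witt's theorem it has finitely many orbits, over $\R$ and over $\C$. For an integer $0\le r\le m$, let
\[ \nu(r)=\min\{p,\,q,\,r,\,m-r\}+1, \]
which is the number of signatures of nondegenerate $r$-planes in $\R^{p,q}$. Put $\varepsilon=\delta_{np}+\delta_{nq}$, where $\delta$ is the Kronecker symbol.

\begin{thm}\label{thm:orth}
We have $l=\nu(n)+\varepsilon$. For $s\in\C$, set $k=m+2s$. Then
\[ \dim\cI_s=\begin{cases}\nu(k)+\varepsilon,&\text{if $k\in\Z$ and $m-n<k<n$},\\ \nu(n)+\varepsilon,&\text{otherwise}.\end{cases} \]
\end{thm}

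\begin{corollary}\label{cor:iff}
Conjecture \ref{conj} holds for this space if and only if $n\le\max\{p,q\}$.
\end{corollary}

The smallest counterexample in the series is $p=q=2$, $n=3$. Here $\dim V=12$ and $l=2$, but $\dim\cI_{-1}=3$. More generally, if $p=q\geq2$ and $n=2p-1$, then $l=2$ and $\dim\cI_{-p/2}=p+1$. In these examples $\cI_{-p/2}$ has a basis of positive measures supported on $\{P=0\}$ (Example \ref{ex:measures}). The failure is not caused by taking too small a group, since $G$ is the identity component of the group of all linear maps preserving $P$ up to a scalar (Remark \ref{rem:full}).

The mechanism is the following. The complex powers of $P$ are indexed by the open orbits on the Grassmannian of oriented $n$-planes. At $s=(k-m)/2$, the Grassmannian of $k$-planes contributes invariant distributions supported on matrices of rank at most $k$. When $n>m/2$, the second Grassmannian may have more open orbits than the first.

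\subsection{A bound independent of the exponent}
We return to the general setting. Choose a Euclidean inner product on $V$. Let $K=G\cap\mathrm O(V)$, and let $\fp$ be the space of symmetric operators in the Lie algebra $\fg$ of $G$. Each $A\in\fp$ defines a quadratic form $Q_A(x)=(Ax,x)$. Let $I\subseteq\C[V]$ be the ideal generated by these forms, and set
\[ \cB=(\C[V]/I)^K. \]

\begin{thm}\label{thm:bound}
Assume that $\bG$ has finitely many orbits on $V_\C$. Then
\[ l\le\dim\cI_s\le\dim\cB\qquad\text{for all }s\in\C. \]
In particular, Conjecture \ref{conj} holds whenever $\dim\cB\le l$.
\end{thm}

The proof tests a distribution against polynomial multiples of the Gaussian and keeps only the terms of top degree. This passage to the associated graded of the Fock model is a familiar device in the theory of theta lifts; see \cite{How89,NZ04,LM15}. Here it turns the conjecture, for all $s$ at once, into a question of classical invariant theory.

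\subsection{Further applications}
The same methods apply to the remaining classical series.

\begin{thm}\label{thm:other}
Conjecture \ref{conj} holds for the following spaces:
\begin{enumerate}
\item[(a)] $\Sp_{2r}(\R)\times\GL_n^+(\R)$ acting on $M_{2r,n}(\R)$, with $n$ even and $2\le n<2r$;
\item[(b)] $\SO^*(2m)\times\GL_n(\HH)$ acting on $M_{m,n}(\HH)$, with $1\le n<m$.
\end{enumerate}
For $\Sp(p,q)\times\GL_n(\HH)$ acting on $M_{p+q,n}(\HH)$, with $1\le n<p+q$, it holds if and only if $n\le\max\{p,q\}$.
\end{thm}

Recall from \cite{SK77} that the \emph{castling transform} of $\bG_0\times\GL_r$ acting on $E\otimes\C^r$ is $\bG_0\times\GL_{m-r}$ acting on $E^*\otimes\C^{m-r}$, where $m=\dim E$. It preserves the class of irreducible regular prehomogeneous vector spaces, but not the finiteness of the number of orbits.

\begin{thm}\label{thm:castling}
Every real irreducible regular prehomogeneous vector space of dimension at least $4$ is carried by two castling transforms to a space for which $\cI_s$ is infinite-dimensional for some $s$.
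\end{thm}

To finish, we say what is left open. A space is \emph{reduced} if no castling transform lowers its dimension. The counterexamples above are not reduced, so one may restrict Conjecture \ref{conj} to reduced spaces for which $G$ is the full connected symmetry group of $\{P=0\}$. In the Sato--Kimura list these form five infinite series and finitely many exceptional types. Three of the series are of commutative parabolic type. The other two are the orthogonal and symplectic series, whose reduced members satisfy the conjecture by Corollary \ref{cor:iff} and Theorem \ref{thm:other}. We prove nothing about the exceptional types. For them, Theorem \ref{thm:bound} suggests the following.

\begin{question}
Suppose that $V$ is reduced, that $G$ is the full connected symmetry group of $\{P=0\}$, and that $G$ is stable under transposition. Is $\dim\cB=l$?
\end{question}

\section{Complex powers and their Laurent coefficients}
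In this section, we collect the general facts about $\cI_s$ and $\cL_s$ that we need.

\subsection{Recollection of invariant hyperfunctions}
For $A\in\fg$, let $\partial_A$ be the vector field $x\mapsto Ax$. The following is well known.

\begin{prop}\label{prop:tempered}
If $\bG$ has finitely many orbits on $V_\C$, then every $T\in\cI_s$ is a tempered distribution.
\end{prop}

\begin{proof}
The hyperfunction $T$ is a solution of the system
\[ \sD\Big/\sum_{A\in\fg}\sD\cdot\bigl(\partial_A-s\,d\chi(A)\bigr). \]
For an action with finitely many orbits, such a system is regular holonomic \cite[Chapter II, \S5]{Hot98}. Hyperfunction solutions of a regular holonomic system are distributions \cite{Kas84}. Finally, $T$ is homogeneous because $G$ contains the positive scalars, and a homogeneous distribution is tempered \cite[Theorem 7.1.18]{Hor90}.
\end{proof}

By Witt's theorem, this applies to all the spaces in Theorems \ref{thm:orth} and \ref{thm:other}. For a distribution $T$, the condition $T\in\cI_s$ reads
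\begin{equation}\label{eqn:inv}
\langle T,\varphi\circ g\rangle=\chi(g)^{-s}(\det\nolimits_Vg)^{-1}\langle T,\varphi\rangle,\qquad g\in G.
\end{equation}

\subsection{Lattices of meromorphic families}
Fix $s\in\C$. Let $\cO$ be the ring of germs at $s$ of holomorphic functions of $z$, and let $\cK$ be its field of fractions. A family of distributions $u(z)$ is \emph{meromorphic} at $s$ if $(z-s)^Nu(z)$ is holomorphic near $s$ for some $N$. The next lemma is a standard argument; compare \cite{OS80}.

\begin{lemma}\label{lem:lattice}
Let $u_1,\dots,u_r$ be families of distributions on an open subset of a real vector space, meromorphic at $s$ and linearly independent over $\cK$. Let $\Lambda$ be the set of holomorphic families in their $\cK$-span. Then $\{u(s)\mid u\in\Lambda\}$ is a vector space of dimension $r$.
\end{lemma}

\begin{proof}
By linear independence, there are test functions $\varphi_1,\dots,\varphi_r$ for which the matrix $(\langle u_i,\varphi_j\rangle)$ is invertible over $\cK$. Pairing with them embeds the $\cO$-module $\Lambda$ in $\cO^r$. Since $\Lambda$ contains $(z-s)^Nu_i$ for $N\gg0$, it is free of rank $r$. The kernel of evaluation at $s$ is $(z-s)\Lambda$, so the image has dimension $r$.
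\end{proof}

If each $u_i(z)$ transforms under a group by the $z$-th power of one fixed positive character, then so does every element of $\Lambda$. The distributions $u(s)$ then transform by its $s$-th power.

\begin{prop}\label{prop:laurent}
For every $s\in\C$ we have $\dim\cL_s=l$.
\end{prop}

\begin{proof}
The families $|P|^z_i$ are linearly independent over $\cK$, as one sees by restricting to the sets $V_i$. Let $\cM$ be their $\cK$-span, and let $\Lambda\subseteq\cM$ be as in Lemma \ref{lem:lattice}. For $u\in\cM$, write $c(u)$ for the constant term of its Laurent expansion at $s$. Thus $c(\cM)$ is the span of all Laurent coefficients of the $|P|^z_i$ at $s$. We have $c(\Lambda)\subseteq\cL_s$ and $\dim c(\Lambda)=l$, so it remains to prove the opposite inclusion.

Let $\theta$ be the Euler vector field and $d=\deg P$. From $\theta u=dz\cdot u$ we get
\begin{equation}\label{eqn:euler}
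(\theta-ds)^jc(u)=d^j\,c\bigl((z-s)^ju\bigr),\qquad j\geq0.
\end{equation}
In particular, the Laurent coefficients at $s$ are generalized eigenvectors of $\theta$ with eigenvalue $ds$. The same holds at every other point of $\C$. An element $T\in\cL_s$ satisfies $\theta T=ds\cdot T$, so the contributions of the other points cancel, and $T=c(u)$ for some $u\in\cM$. Now \eqref{eqn:euler} gives $c((z-s)^ju)=0$ for all $j\geq1$, which means that $u\in\Lambda$.
\end{proof}

\section{Gaussian moments}
In this section, we prove Theorem \ref{thm:bound}, together with an identity that will sharpen it for spaces of matrices. Put $\gamma(x)=e^{-(x,x)/2}$. The \emph{moments} of a tempered distribution $T$ are the numbers
\[ \ell_T(\phi)=\langle T,\phi\gamma\rangle,\qquad \phi\in\C[V]. \]
They determine $T$, because the Hermite functions span a dense subspace of the Schwartz space $\cS(V)$.

\subsection{The upper bound}
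\begin{prop}\label{prop:moments}
Let $\{\phi_i\}$ be homogeneous $K$-invariant polynomials whose classes span $\cB$. If $T\in\cI_s$ is tempered and $\ell_T(\phi_i)=0$ for all $i$, then $T=0$.
\end{prop}

\begin{proof}
The characters $\chi$ and $\det_V$ are positive, hence trivial on the compact group $K$. Since $\gamma$ is $K$-invariant, \eqref{eqn:inv} shows that $\ell_T$ is $K$-invariant.

Differentiating \eqref{eqn:inv} gives $\langle T,\partial_A\varphi\rangle=c_A\langle T,\varphi\rangle$, where $c_A=-s\,d\chi(A)-\tr A$. For $A\in\fp$ we have $\partial_A\gamma=-Q_A\gamma$. Taking $\varphi=\psi\gamma$ with $\psi\in\C[V]$, we obtain
\begin{equation}\label{eqn:lower}
\ell_T(Q_A\psi)=\ell_T(\partial_A\psi)-c_A\ell_T(\psi).
\end{equation}
Note that $\partial_A$ preserves degrees.

We show by induction on $e$ that $\ell_T(\phi)=0$ for all homogeneous $\phi$ of degree $e$. Averaging over $K$, we may assume that $\phi$ is $K$-invariant. Since $I$ is homogeneous, we can then write
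\[ \phi=\sum_i\lambda_i\phi_i+\sum_jQ_{A_j}\psi_j, \]
with $\lambda_i\in\C$, $A_j\in\fp$ and $\psi_j$ homogeneous of degree $e-2$. The first sum is killed by $\ell_T$ by assumption. The second is killed by \eqref{eqn:lower} and the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The lower bound is Proposition \ref{prop:laurent}. By averaging, $\C[V]^K$ surjects onto $\cB$, so the $\phi_i$ can be chosen to lift a basis of $\cB$. The upper bound now follows from Propositions \ref{prop:tempered} and \ref{prop:moments}.
\end{proof}

From now on, $\equiv$ denotes congruence modulo $I$, applied entrywise to matrices. We write $e_i(M)$ for the $i$-th elementary symmetric function of the eigenvalues of $M$. By Newton's identities,
\begin{equation}\label{eqn:newton}
M^2\equiv0\quad\Longrightarrow\quad e_i(M)\equiv(\tr M)^i/i!\quad\text{for all }i\geq0.
\end{equation}

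\begin{example}
Let $\GL_n^+(\R)$ act on real symmetric matrices by $X\mapsto gXg^t$. Then $I$ is generated by the entries of $X^2$, and the $\SO(n)$-invariants are generated by the $\tr X^j$. By \eqref{eqn:newton}, the algebra $\cB$ is spanned by $e_0(X),\dots,e_n(X)$. There are $n+1$ signatures, so $\dim\cB\le l$. This recovers Muro's theorem for symmetric matrices.
\end{example}

\subsection{An identity of Capelli type}
Let $V=M_{m,n}(\R)$ with $(X,X)=\tr X^tX$, and let $m=p+q$. We write $Y$ for the first $p$ rows of $X$ and $Z$ for the last $q$ rows. The proof below uses the exterior calculus that is customary for Capelli identities, as in \cite{IU01}.

\begin{lemma}\label{lem:capelli}
Let $k\in\C$, and let $T$ be a tempered distribution such that
\begin{equation}\label{eqn:GLn}
\langle T,\varphi(\,\cdot\,g)\rangle=\det(g)^{-k}\langle T,\varphi\rangle,\qquad g\in\GL_n^+(\R).
\end{equation}
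Put $a_i=\ell_T(e_i(Y^tY))$ and $b_j=\ell_T(e_j(Z^tZ))$. Then for $0\le j\le n$ we have
\[ b_j=\sum_{i=0}^j(-1)^ic_{ji}\,a_i,\qquad\text{where}\quad c_{ji}=\binom{n-i}{n-j}\prod_{r=i}^{j-1}(k-r). \]
\end{lemma}

\begin{proof}
Let $L_{ij}=\sum_{a=1}^mx_{ai}\,\partial/\partial x_{aj}$. Differentiating \eqref{eqn:GLn} gives
\begin{equation}\label{eqn:Lij}
\langle T,L_{ij}\varphi\rangle=-k\delta_{ij}\langle T,\varphi\rangle.
\end{equation}
We extend scalars to the exterior algebra on generators $\xi_1,\eta_1,\dots,\xi_n,\eta_n$. For an $n\times n$ matrix $M$, set $\omega_M=\sum_{i,j}M_{ij}\xi_i\eta_j$. Put
\[ \tau=\omega_{I_n},\qquad\mu=\omega_{Y^tY},\qquad\sigma=\omega_{X^tX},\qquad\cE=\sum_{i,j}\xi_i\eta_jL_{ij}. \]
The first three elements are central, and $\cE$ is an even derivation. Expanding $(\tau+t\omega_M)^n=n!\det(I_n+tM)\,v$ in $t$, where $v=\xi_1\eta_1\cdots\xi_n\eta_n$, we get
\begin{equation}\label{eqn:ej}
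\omega_M^j\,\tau^{n-j}=j!\,(n-j)!\,e_j(M)\,v.
\end{equation}

Let $\alpha_a=\sum_ix_{ai}\xi_i$ and $\beta_a=\sum_ix_{ai}\eta_i$. Then $\mu=\sum_{a\le p}\alpha_a\beta_a$ and $\sigma=\sum_{a\le m}\alpha_a\beta_a$. We compute
\[ \cE\alpha_a=\alpha_a\sum_j\eta_j\xi_j=-\tau\alpha_a,\qquad \cE\beta_a=\alpha_a\sum_j\eta_j\eta_j=0. \]
Hence $\cE\mu=-\tau\mu$ and $\cE\sigma=-\tau\sigma$. Moreover, $\cE\gamma=-\sigma\gamma$. So if $F$ is a monomial of degree $r$ in $\mu$ and $\sigma$, then $\cE(F\gamma)=-(r\tau+\sigma)F\gamma$. Pairing with $T$ and using \eqref{eqn:Lij}, we find
\[ \ell_T(\sigma F)=(k-r)\,\tau\,\ell_T(F). \]
Since $\omega_{Z^tZ}=\sigma-\mu$, repeated use of this formula gives
\[ \ell_T\bigl(\omega_{Z^tZ}^j\,\tau^{n-j}\bigr)=\sum_{i=0}^j(-1)^i\binom ji\prod_{r=i}^{j-1}(k-r)\cdot\ell_T\bigl(\mu^i\tau^{n-i}\bigr). \]
The lemma follows by applying \eqref{eqn:ej} to both sides.
\end{proof}

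\section{Distributions supported on matrices of small rank}
In this section, we construct the additional invariant distributions. We use the Radon transform on matrix spaces; see \cite{Rub06} for its relation to complex powers in the positive definite case.

Let $\DD$ be $\R$ or $\HH$. For $g\in\GL_r(\DD)$, let $|g|$ be the factor by which $g$ multiplies Lebesgue measure on $\DD^r$. Fix integers $1\le k<n<m$ and a subgroup $G_0\subseteq\GL_m(\DD)$ with $|h|=1$ for all $h\in G_0$. Let $M^\circ\subseteq M_{m,k}(\DD)$ be the open set of matrices of rank $k$. Denote by $\cU_k$ the space of distributions $u$ on $M^\circ$ such that
\[ u(hUg)=|g|^{n-m}u(U),\qquad h\in G_0,\ g\in\GL_k(\DD). \]

\begin{prop}\label{prop:radon}
There is an injective linear map from $\cU_k$ to the space of tempered distributions $T$ on $M_{m,n}(\DD)$ that are supported on matrices of rank at most $k$ and satisfy
\begin{equation}\label{eqn:target}
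T(hXg)=|g|^{k-m}T(X),\qquad h\in G_0,\ g\in\GL_n(\DD).
\end{equation}
\end{prop}

\begin{proof}
Let $\cF$ be the space of smooth functions $\psi$ on $M^\circ$ with $\psi(Ug)=|g|^{-n}\psi(U)$ for all $g\in\GL_k(\DD)$. We first pair $\cU_k$ with $\cF$.

The unimodular group $\GL_k(\DD)$ acts freely and properly on $M^\circ$, and the quotient is the compact Grassmannian $\mathrm{Gr}_k$. Hence there is $\rho\in C_c^\infty(M^\circ)$ with $\int\rho(Ug)\,dg=1$ for all $U$. Set $(u,\psi)=\langle u,\rho\psi\rangle$. For $\eta\in C_c^\infty(M^\circ)$, define $\eta^\flat\in\cF$ by
\[ \eta^\flat(U)=\int_{\GL_k(\DD)}\eta(Ug)\,|g|^n\,dg. \]
The substitution $U\mapsto Ug^{-1}$ multiplies Lebesgue measure by $|g|^{-m}$ and $u$ by $|g|^{m-n}$. Therefore
\begin{equation}\label{eqn:pairing}
(u,\eta^\flat)=\int_{\GL_k(\DD)}\langle u,\rho(\,\cdot\,g^{-1})\,\eta\rangle\,dg=\langle u,\eta\rangle.
\end{equation}
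Every $\psi\in\cF$ equals $(\rho\psi)^\flat$, and $\eta\mapsto\eta^\flat$ commutes with $G_0$. Thus \eqref{eqn:pairing} shows that $(u,\cdot)$ is a $G_0$-invariant linear form on $\cF$, which vanishes only if $u=0$.

Next, for $\varphi\in\cS(M_{m,n}(\DD))$, put
\[ R\varphi(U)=\int_{M_{k,n}(\DD)}\varphi(UB)\,dB,\qquad U\in M^\circ. \]
For $U$ in a compact subset of $M^\circ$ we have $\|UB\|\geq c\|B\|$ with $c>0$. So we may differentiate under the integral sign, and $R$ maps the Schwartz space continuously into $C^\infty(M^\circ)$. A change of variables in $B$ shows that $R\varphi\in\cF$, and that
\[ R\bigl(\varphi(h\,\cdot\,g)\bigr)(U)=|g|^{-k}R\varphi(hU),\qquad h\in G_0,\ g\in\GL_n(\DD). \]
Hence $\langle T,\varphi\rangle=(u,R\varphi)$ defines a tempered distribution satisfying \eqref{eqn:target}. It is supported on matrices of rank at most $k$.

For injectivity, it suffices to show that $R$ maps onto $\cF$. Let $O\subseteq M_{m,n}(\DD)$ be the open set of matrices of rank at least $k$. The matrices of rank exactly $k$ form a closed submanifold $\Sigma$ of $O$, and taking the column space is a smooth map $\Sigma\to\mathrm{Gr}_k$. Choose $\varphi_0\geq0$ in $C_c^\infty(O)$ which is positive on the compact set of matrices $(U\ \ 0)$ with $U^*U=I_k$. Then $R\varphi_0>0$ everywhere. Given $\psi\in\cF$, the quotient $\psi/R\varphi_0$ is a smooth function on $\mathrm{Gr}_k$. Pull it back to $\Sigma$ and extend it to a smooth function $\tilde\psi$ on $O$. For fixed $U$, the function $\tilde\psi(UB)$ equals $\psi(U)/R\varphi_0(U)$ whenever $\varphi_0(UB)\neq0$. Hence $R(\tilde\psi\varphi_0)=\psi$.
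\end{proof}

\begin{corollary}\label{cor:lower}
Let $G_0=\SO_0(p,q)$ if $\DD=\R$, and $G_0=\Sp(p,q)$ if $\DD=\HH$, where $m=p+q$. Then the tempered distributions satisfying \eqref{eqn:target} form a space of dimension at least $\nu(k)$.
\end{corollary}

\begin{proof}
Let $P_k(U)$ be the product of the $k$ real eigenvalues of the Hermitian matrix $U^*JU$. It is a $G_0$-invariant real polynomial, and $P_k(Ug)=|g|^{\kappa}P_k(U)$, where $\kappa=2/\dim_\R\DD$. On $\{P_k\neq0\}$, the matrix $U^*JU$ has signature $(a,k-a)$ with
\[ \max\{0,k-q\}\le a\le\min\{p,k\}, \]
and all these $\nu(k)$ values occur. The corresponding open sets $\Omega_a$ are unions of components of $\{P_k\neq0\}$, and they are stable under $G_0\times\GL_k(\DD)$. The families $1_{\Omega_a}|P_k|^z$ are meromorphic by \cite{Ber72}, and their restrictions to $M^\circ$ are linearly independent. Lemma \ref{lem:lattice} at $z=(n-m)/\kappa$ gives $\dim\cU_k\geq\nu(k)$. We conclude by Proposition \ref{prop:radon}.
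\end{proof}

\section{Applications}
In this section, we deduce the remaining results of the introduction. We use the first fundamental theorems of invariant theory \cite{Wey39} in the following form:
\begin{itemize}
\item the invariants of $\SO(n)$ acting on $M_{m,n}(\R)$ from the right form a module over $\C[XX^t]$, generated by $1$ and the $n\times n$ minors of $X$;
\item the invariants of $\Sp(n)$ acting on $M_{m,n}(\HH)$ from the right are the polynomials in $XX^*$;
\item the invariants of $\mathrm U(r)$ acting on $M_{r,n}(\C)$ from the left are the polynomials in $X^*X$.
\end{itemize}
All matrix spaces are regarded as real vector spaces, with their standard inner products.

\subsection{The orthogonal series}
We keep the notation of \S\ref{sec:introorth}, and write $Y$ and $Z$ for the two blocks of $X$ as before. The group $K$ contains the image of $\SO(p)\times\SO(q)\times\SO(n)$. The symmetric elements of $\mathfrak{so}(p,q)$ and of $\mathfrak{gl}_n(\R)$ give, respectively,
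\begin{equation}\label{eqn:quadrics}
YZ^t\equiv0,\qquad Y^tY+Z^tZ\equiv0.
\end{equation}

\begin{lemma}\label{lem:span}
The algebra $\cB$ is spanned by the classes of $e_i(Y^tY)$ for $0\le i\le\min\{p,n\}$, together with $\det Y$ if $n=p$, and $\det Z$ if $n=q$.
\end{lemma}

\begin{proof}
Put $A=YY^t$ and $C=ZZ^t$, so that $XX^t\equiv\operatorname{diag}(A,C)$. By \eqref{eqn:quadrics},
\[ A^2=Y(Y^tY)Y^t\equiv-(YZ^t)(ZY^t)\equiv0. \]
In the same way $C^2\equiv0$, and we also have $\tr C\equiv-\tr A$.

By the first fundamental theorem and averaging, substituting $A$, $C$ and the maximal minors of $X$ gives an $\SO(p)\times\SO(q)$-equivariant surjection
\[ \C[\Sym_p\times\Sym_q]\otimes\Bigl(\C\oplus\bigoplus_{a+b=n}{\textstyle\bigwedge^a}\C^p\otimes{\textstyle\bigwedge^b}\C^q\Bigr)\longrightarrow(\C[V]/I)^{\SO(n)}. \]
It remains surjective on invariants.

An $\SO(p)$-equivariant polynomial map $\Sym_p\to\bigwedge^a\C^p$ is determined by its values on diagonal matrices. These values are fixed by all changes of an even number of signs of the coordinates. For $0<a<p$, no nonzero vector of $\bigwedge^a\C^p$ has this property, so the map is zero. For $a\in\{0,p\}$, the map is an invariant function, hence a polynomial in the traces of powers. The same holds with $q$ in place of $p$.

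Since $0<n<m$, the only pairs $(a,b)$ that can contribute are $(p,0)$, if $n=p$, and $(0,q)$, if $n=q$. So $\cB$ is spanned by the powers of $\tr A$, together with their products with $\det Y$ if $n=p$, and with $\det Z$ if $n=q$.

If $n=p$, multiplying $YZ^t\equiv0$ by the adjugate of $Y$ gives $\det(Y)Z\equiv0$. Hence $\det(Y)\tr A\equiv-\det(Y)\tr C\equiv0$. Similarly, $\det(Z)\tr A\equiv0$ if $n=q$. Finally, \eqref{eqn:newton} gives $(\tr A)^i\equiv i!\,e_i(A)=i!\,e_i(Y^tY)$, which vanishes for $i>\min\{p,n\}$.
\end{proof}

We also need the ranks of some matrices formed from the coefficients in Lemma \ref{lem:capelli}.

\begin{lemma}\label{lem:rank}
Let $0\le i_0\le p\le q<j_1\le n$ be integers, and assume that $k\notin\{i_0,i_0+1,\dots,j_1-1\}$. Then the matrix $(c_{ji})$ with $q<j\le j_1$ and $i_0\le i\le p$ has rank $\min\{j_1-q,\ p-i_0+1\}$.
\end{lemma}

\begin{proof}
For $i_0\le j\le j_1$, the number $\pi_j=\prod_{r=i_0}^{j-1}(k-r)$ is nonzero, and
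\[ c_{ji}=\frac{\pi_j\,(j_1-j)!}{(n-j)!}\cdot\binom{j_1-i}{j_1-j}\cdot\frac{(n-i)!}{\pi_i\,(j_1-i)!}. \]
The outer factors only rescale rows and columns. The middle factor is a polynomial in $i$ of degree exactly $j_1-j$, and these degrees are $0,1,\dots,j_1-q-1$. After row operations we obtain a Vandermonde matrix with distinct nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
By symmetry, we may assume $p\le q$. The signature of $X^tJX$ is locally constant on $\{P\neq0\}$, and it takes $\nu(n)$ values. If $n=p$, then on the positive definite part $\det Y$ does not vanish and takes both signs. If $n=q$, the same is true of $\det Z$ on the negative definite part. With Proposition \ref{prop:laurent}, this gives
\begin{equation}\label{eqn:lowerl}
\nu(n)+\varepsilon\le l\le\dim\cI_s\qquad\text{for all }s.
\end{equation}
So the formula for $l$ will follow from the formula for $\dim\cI_s$.

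\medskip
\textbf{Case 1}: $n\le q$. Then $m-n\geq p$, so $\nu(n)=\min\{p,n\}+1$. Lemma \ref{lem:span} gives $\dim\cB\le\nu(n)+\varepsilon$. By Theorem \ref{thm:bound} and \eqref{eqn:lowerl}, we get $\dim\cI_s=\nu(n)+\varepsilon$ for all $s$. This agrees with the statement, because an integer $k$ with $m-n<k<n$ satisfies $\nu(k)=p+1=\nu(n)$.

\medskip
\textbf{Case 2}: $q<n$. Then $m-n<p$, so $\nu(n)=m-n+1$ and $\varepsilon=0$. Every $T\in\cI_s$ is tempered, and by \eqref{eqn:inv} it satisfies \eqref{eqn:GLn} with $k=m+2s$. By Proposition \ref{prop:moments} and Lemma \ref{lem:span}, it is determined by the moments $a_0,\dots,a_p$. For reasons of rank, $a_i=0$ for $i>p$ and $b_j=0$ for $j>q$. Thus Lemma \ref{lem:capelli} gives
\[ \sum_{i=0}^p(-1)^ic_{ji}\,a_i=0,\qquad q<j\le n. \]
Hence $\dim\cI_s\le p+1-\varrho$, where $\varrho$ is the rank of this system. We bound $\varrho$ from below using Lemma \ref{lem:rank}.
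\begin{enumerate}
\item[(i)] If $k\notin\{0,1,\dots,n-1\}$, take $(i_0,j_1)=(0,n)$. Then $\varrho\geq n-q$, and $\dim\cI_s\le m-n+1$.
\item[(ii)] If $k$ is an integer with $0\le k<p$, take $(i_0,j_1)=(k+1,n)$. Then $\varrho\geq\min\{n-q,p-k\}$, and $\dim\cI_s\le\max\{m-n,k\}+1$.
\item[(iii)] If $k$ is an integer with $p\le k\le q$, we only use $\dim\cI_s\le p+1$.
\item[(iv)] If $k$ is an integer with $q<k<n$, take $(i_0,j_1)=(0,k)$. Then $\varrho\geq k-q$, and $\dim\cI_s\le m-k+1$.
\end{enumerate}
If $k$ is an integer with $m-n<k<n$, these bounds say that $\dim\cI_s\le\nu(k)$. Corollary \ref{cor:lower} gives equality, since $\chi^s=\det(g)^{k-m}$. For all other $k$ they say that $\dim\cI_s\le\nu(n)$, and \eqref{eqn:lowerl} gives equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Assume again that $p\le q$. If $n\le q$, then $\dim\cI_s=l$ for all $s$ by Case 1 above. If $n>q$, then $k=p$ satisfies $m-n<k<n$. So for $s=-q/2$ we have $\dim\cI_s=p+1>m-n+1=l$.
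\end{proof}

\subsection{The symplectic and quaternionic series}
\begin{proof}[Proof of Theorem \ref{thm:other}]
For (a), identify $\R^{2r}$ with $\C^r$, so that the symplectic form is the imaginary part of the Hermitian product. Then $V=M_{r,n}(\C)$. Put $H=X^*X$ and $N=\operatorname{Im}H$. The matrix $N$ is skew-symmetric, and $P=\Pf N$. Since $P$ takes both signs, $l\geq2$.

The group $K$ contains the image of $\mathrm U(r)\times\SO(n)$. The symmetric elements of $\mathfrak{sp}_{2r}(\R)$ are the maps $X\mapsto b\bar X$ with $b$ complex symmetric, and they give $XX^t\equiv0$. The symmetric elements of $\mathfrak{gl}_n(\R)$ give $\operatorname{Re}H\equiv0$. Hence every element of $\cB$ is represented by an $\SO(n)$-invariant polynomial in $N$, that is, by a polynomial in $\Pf N$ and the $\tr N^{2j}$. Now
\[ N^2\equiv HH^t=X^*(XX^t)\bar X\equiv0, \]
so all these traces vanish in $\cB$, and $(\Pf N)^2=\det N\equiv0$ by \eqref{eqn:newton}. Thus $\dim\cB\le2\le l$, and Theorem \ref{thm:bound} applies.

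For (b), realize $\SO^*(2m)$ as the group of $h\in\GL_m(\HH)$ with $h^*\mathbf ih=\mathbf iI_m$, where $\mathbf i,\mathbf j$ are the usual quaternion units. The group $K$ contains the image of $\mathrm U(m)\times\Sp(n)$. Write $XX^*=S_0+S_1\mathbf j$, with $S_0$ complex Hermitian and $S_1$ complex skew-symmetric. The symmetric elements of $\mathfrak{so}^*(2m)$ are the matrices $b\mathbf j$ with $b$ complex skew-symmetric, and they give $S_1\equiv\bar S_1\equiv0$. Those of $\mathfrak{gl}_n(\HH)$ give $X^*X\equiv0$. Hence $\cB$ is generated by the classes of the $\tr S_0^j$ with $j\geq1$. But
\[ \tr S_0^j\equiv\tr(XX^*)^j=\tr(X^*X)^j\equiv0. \]
So $\dim\cB=1\le l$, and Theorem \ref{thm:bound} applies again.

Finally, consider $\Sp(p,q)\times\GL_n(\HH)$, with $p\le q$ and $m=p+q$. Here $P$ is the product of the eigenvalues of $X^*JX$. Its signatures give $l\geq\nu(n)$. By Witt's theorem, the connected group $G$ is transitive on the matrices with a given nondegenerate signature, so $l=\nu(n)$.

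The group $K$ contains the image of $\Sp(p)\times\Sp(q)\times\Sp(n)$, and as in \eqref{eqn:quadrics} we have $YZ^*\equiv0$ and $Y^*Y+Z^*Z\equiv0$. Put $A=YY^*$ and $C=ZZ^*$. By the first fundamental theorem and the spectral theorem, $\cB$ is generated by the traces of the powers of $A$ and $C$. As in Lemma \ref{lem:span}, we have $A^2\equiv0$, $C^2\equiv0$ and $\tr C\equiv-\tr A$. By \eqref{eqn:newton}, the algebra $\cB$ is spanned by the $e_i(A)$ with $0\le i\le\min\{p,n\}$.

If $n\le q$, this gives $\dim\cB\le\nu(n)=l$, and the conjecture holds. If $n>q$, then $1\le m-n<p<n$, and we apply Corollary \ref{cor:lower} with $k=p$. The character $|g|^{k-m}$ equals $\chi^s$ for some real $s$, and $\dim\cI_s\geq p+1>m-n+1=l$.
\end{proof}

\subsection{Castling transforms}
\begin{prop}\label{prop:infinite}
Let $\bG_0\subseteq\SL_m(\C)$ be a connected semisimple group defined over $\R$, and let $G_0$ be the identity component of $\bG_0(\R)$. Let $1\le k<n<m$, and assume that
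\[ k(m-k)>\dim G_0. \]
Then the tempered distributions on $M_{m,n}(\R)$ satisfying \eqref{eqn:target} form an infinite-dimensional space.
\end{prop}

\begin{proof}
Every orbit of $\bG_0\times\SL_k$ on $M_{m,k}(\C)$ has codimension at least
\[ mk-\dim G_0-(k^2-1)\geq2. \]
By Rosenlicht's theorem, the field of rational invariants has transcendence degree at least $2$. The group is connected and has no nontrivial characters, so this field is the fraction field of the ring of polynomial invariants; see \cite[\S\S2--3]{PV94} for both facts. That ring is generated by real homogeneous polynomials. Passing to powers, we find algebraically independent real invariants $F_1,F_2$ of the same degree $ke$. They satisfy $F_j(Ug)=\det(g)^eF_j(U)$.

For $r\geq1$, consider the families
\[ u_i(z)=F_1^{2i}F_2^{2r-2i}\,(F_1^2+F_2^2)^{z-r},\qquad0\le i\le r. \]
They are meromorphic by \cite{Ber72}, they are $G_0$-invariant, and they transform under $\GL_k(\R)$ by $|g|^{2ez}$. Their restrictions to $M^\circ$ are linearly independent, because $F_1/F_2$ takes infinitely many values. Lemma \ref{lem:lattice} at $z=(n-m)/(2e)$ gives $\dim\cU_k\geq r+1$. Since $r$ is arbitrary, the claim follows from Proposition \ref{prop:radon}.
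\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:castling}]
Let $\dim V=d\geq4$. By irreducibility, $\bG=\C^*\cdot\bG'$ with $\bG'\subseteq\SL(V_\C)$ connected and semisimple. The castling transform with $r=1$ is the space $E=V^*\otimes\R^{d-1}$, of dimension $m=d(d-1)$. The semisimple part of its group is the image $\bG_0$ of $\bG'\times\SL_{d-1}$, so $\dim\bG_0<2d^2$.

The castling transform of $E$ with $r=1$ is $E^*\otimes\R^{m-1}\cong M_{m,m-1}(\R)$, with the action of $\bG_0\times\GL_{m-1}$. Take $n=m-1$ and $k=m/2$. Then
\[ k(m-k)=\frac{d^2(d-1)^2}4\geq\frac94d^2>\dim\bG_0, \]
so Proposition \ref{prop:infinite} applies. The character $\chi$ of the new space is a positive power of $\det(g)$. Hence the distributions satisfying \eqref{eqn:target} lie in $\cI_s$ for one real $s$.
\end{proof}

\subsection{Examples}
We end by making the simplest counterexamples explicit.

\begin{example}\label{ex:measures}
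In the orthogonal series, let $p,q\geq2$ and $n=m-1$, so that $l=2$. Let $2\le k\le m-2$ and $s=(k-m)/2$. The exponent in the proof of Corollary \ref{cor:lower} is $z=-1/2$, and no continuation is needed. Indeed, $U\mapsto U^tJU$ is a submersion on $M^\circ$, and $|\det|^{-1/2}$ is locally integrable on symmetric matrices, as one sees by passing to eigenvalues.

Up to constants, the distributions attached to the functions $1_{\Omega_a}|P_k|^{-1/2}$ are the positive measures
\[ \langle T_a,\varphi\rangle=\int_{\mathrm{Gr}_k^a}\bigl|\det(J|_W)\bigr|^{-1/2}\Bigl(\int_{W\otimes\R^n}\varphi\Bigr)\,dW. \]
Here $\mathrm{Gr}_k^a$ is the set of $k$-planes $W\subseteq\R^{p,q}$ of signature $(a,k-a)$, and $dW$ is the $\mathrm O(m)$-invariant measure. The determinant and the inner integral are taken with respect to the Euclidean structure. By Theorem \ref{thm:orth}, these $\nu(k)$ measures form a basis of $\cI_s$.

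For $p=q=k=2$ we get three invariant measures on $4\times3$ matrices of rank $2$, one for each of the signatures $(2,0)$, $(1,1)$ and $(0,2)$. Only a two-dimensional subspace of their span is reached by the Laurent coefficients of the $|P|_i^z$.
\end{example}

\begin{remark}\label{rem:full}
In Example \ref{ex:measures}, the group $G$ is the identity component of the group of all linear automorphisms of $V$ that preserve $P$ up to a scalar.

To see this, work over $\C$, and let $\pi(X)\in\C^m$ be the vector of maximal minors of $X$. By the Cauchy--Binet formula, $P=Q\circ\pi$ for a nondegenerate quadratic form $Q$. On matrices of rank $n$, the map $\pi$ is a submersion onto $\C^m\setminus\{0\}$, and it vanishes on all other matrices. Hence the critical locus of $P$ is the variety of matrices of rank less than $n$. A linear automorphism preserving $P$ up to a scalar preserves this variety and its iterated singular loci, and so it preserves the matrices of rank one. Since $m\neq n$, it has the form $X\mapsto hXg$ \cite{MM59}. As $P=Q\circ\pi$, the matrix $h$ must then be a similitude of $J$.
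\end{remark}

\begin{example}
Let $G_0=\SL_2(\R)$ act on binary cubic forms, so that $m=4$. The castling transform of this space is $M_{4,3}(\R)$. For $k=2$ we have $k(m-k)=4>3=\dim G_0$. So in this case a single castling transform already gives a space, again of dimension $12$, for which some $\cI_s$ is infinite-dimensional.
\end{example}

\begin{thebibliography}{Mur99}

\bibitem[Ber72]{Ber72} I.~N. Bernstein. The analytic continuation of generalized functions with respect to a parameter. \emph{Funct. Anal. Appl.} 6 (1972), 273--285.

\bibitem[H\"or90]{Hor90} L.~H\"ormander. \emph{The analysis of linear partial differential operators I}. Second edition, Springer, 1990.

\bibitem[Hot98]{Hot98} R.~Hotta. Equivariant $D$-modules. arXiv:math/9805021, 1998.

\bibitem[How89]{How89} R.~Howe. Transcending classical invariant theory. \emph{J. Amer. Math. Soc.} 2 (1989), 535--552.

\bibitem[IU01]{IU01} M.~Itoh and T.~Umeda. On central elements in the universal enveloping algebras of the orthogonal Lie algebras. \emph{Compositio Math.} 127 (2001), 333--359.

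\bibitem[Kas84]{Kas84} M.~Kashiwara. The Riemann--Hilbert problem for holonomic systems. \emph{Publ. Res. Inst. Math. Sci.} 20 (1984), 319--365.

\bibitem[LM15]{LM15} H.~Y. Loke and J.~Ma. Invariants and $K$-spectrums of local theta lifts. \emph{Compos. Math.} 151 (2015), 179--206.

\bibitem[MM59]{MM59} M.~Marcus and B.~N. Moyls. Transformations on tensor product spaces. \emph{Pacific J. Math.} 9 (1959), 1215--1221.

\bibitem[Mur87]{Mur87} M.~Muro. The dimension of the space of relatively invariant hyperfunctions on regular prehomogeneous vector spaces. \emph{Proc. Japan Acad. Ser. A Math. Sci.} 63 (1987), 66--68.

\bibitem[Mur88]{Mur88} M.~Muro. Singular invariant tempered distributions on regular prehomogeneous vector spaces. \emph{J. Funct. Anal.} 76 (1988), 317--345.

\bibitem[Mur90]{Mur90} M.~Muro. Invariant hyperfunctions on regular prehomogeneous vector spaces of commutative parabolic type. \emph{T\^ohoku Math. J. (2)} 42 (1990), 163--193.

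\bibitem[Mur99]{Mur99} M.~Muro. Invariant hyperfunctions on the prehomogeneous vector space acting the group $\GL_n(\R)\times\SO_{p,q}(\R)$. \emph{RIMS K\^oky\^uroku} 1082 (1999).

\bibitem[NZ04]{NZ04} K.~Nishiyama and C.-B. Zhu. Theta lifting of unitary lowest weight modules and their associated cycles. \emph{Duke Math. J.} 125 (2004), 415--465.

\bibitem[OS80]{OS80} T.~Oshima and J.~Sekiguchi. Eigenspaces of invariant differential operators on an affine symmetric space. \emph{Invent. Math.} 57 (1980), 1--81.

\bibitem[PV94]{PV94} V.~L. Popov and E.~B. Vinberg. Invariant theory. In \emph{Algebraic geometry IV}, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem[Ra\"i72]{Rai72} M.~Ra\"is. Distributions homog\`enes sur des espaces de matrices. \emph{M\'em. Soc. Math. France} 30 (1972).

\bibitem[RS86]{RS86} F.~Ricci and E.~M. Stein. Homogeneous distributions on spaces of Hermitean matrices. \emph{J. Reine Angew. Math.} 368 (1986), 142--164.

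\bibitem[Rub06]{Rub06} B.~Rubin. Riesz potentials and integral geometry in the space of rectangular matrices. \emph{Adv. Math.} 205 (2006), 549--598.

\bibitem[SK77]{SK77} M.~Sato and T.~Kimura. A classification of irreducible prehomogeneous vector spaces and their relative invariants. \emph{Nagoya Math. J.} 65 (1977), 1--155.

\bibitem[Wey39]{Wey39} H.~Weyl. \emph{The classical groups. Their invariants and representations}. Princeton University Press, 1939.

\end{thebibliography}

\end{document}
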